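\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional hyperplane transversals]{Fractional line and hyperplane transversals in families with property $T(k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of convex sets in $\R^d$ has \emph{property $T(k)$} if any $k$ or fewer of its members are met by a common hyperplane. Let $\alpha_d(k)$ be the largest fraction of such a family that can always be met by a single hyperplane. The problem of estimating $\alpha_2(k)$ goes back to Katchalski and Liu (1980), and bounds of Holmsen place $1-\alpha_2(k)$ between about $1/k$ and $2\ln k/k$. We determine the asymptotics in the plane and in all higher dimensions:
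\[
1-\alpha_d(k)=(d-1+o(1))\frac{\ln k}{k}.
\]
Our way of finding the hyperplane resembles the argument by endpoints and a weighted Tur\'an theorem that Aharoni, Kaiser and Zerbib used for multiple intervals. The matching examples come from a random construction in the dual space.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.int}

A hyperplane in $\R^d$ is a \emph{transversal} of a family of sets if it meets all of them. The family has \emph{property $T(k)$} if each subfamily with at most $k$ members has a transversal. Our families are finite, and their members are nonempty and compact. Unless stated otherwise, the members are also convex.

\begin{definition}
For $k>d\ge 2$, let $\alpha_d(k)$ be the largest number $\alpha$ such that for every family $\F$ of convex sets in $\R^d$ with property $T(k)$, some hyperplane meets at least $\alpha|\F|$ members of $\F$.
\end{definition}

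We allow repeated members, or equivalently positive integer weights. This does not change $\alpha_d(k)$. Indeed, the members can be made distinct by passing to closed neighborhoods of distinct small radii, and by compactness this does not change which subfamilies have a transversal. In particular, $\alpha_d(k)$ also stays the same if only large families are considered.

Santal\'o \cite{santalo} showed that no property $T(k)$ forces a family in the plane to have a transversal. Katchalski and Liu \cite{kl} proved a fractional substitute: $\alpha_2(k)$ is positive for $k\ge3$ and tends to $1$ with $k$. Eckhoff \cite{eckhoff08} strengthened their estimate. To our knowledge, the best bounds for large $k$ are those of Holmsen (see also the survey \cite{hw}):

\begin{theorem}[\cite{holmsen}]\label{t:holmsen}
For every $k\ge 3$,
\[
\left(\frac{2}{k(k-1)}\right)^{1/(k-2)}\le\alpha_2(k)\le\frac{k-2}{k-1}.
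\]
\end{theorem}

Thus the fraction of the family that may have to be missed lies between $\frac1{k-1}$ and $(2+o(1))\frac{\ln k}{k}$, and even its order of magnitude was left open. For small $k$, lower bounds on $\alpha_2(k)$ also follow from piercing theorems. Eckhoff \cite{eckhoff73} proved that two lines pierce every planar $T(4)$ family, and McGinnis and Zerbib \cite{mz} deduced from the KKM theorem that three lines pierce every planar $T(3)$ family. In higher dimensions, the positivity of $\alpha_d(k)$ follows from the work of Alon and Kalai \cite{ak}. We know of no earlier determination of its rate of growth.

Our main result settles the asymptotic problem in every dimension. Throughout, asymptotic notation refers to $k\to\infty$ with all other parameters fixed.

\begin{theorem}\label{t:main}
For every $d\ge2$,
\[
\alpha_d(k)=1-\frac{(d-1)\ln k+O(\ln\ln k)}{k}.
\]
\end{theorem}

In the plane this improves both sides of Theorem \ref{t:holmsen}. The upper bound $\frac{k-2}{k-1}$ turns out not to be the truth for large $k$, and the constant $2$ coming from the lower bound is replaced by $1$.

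Theorem \ref{t:main} is the combination of the next two results. The first allows weights, and sets that are not connected. For a weight function $w$ on a finite set $X$, write $w[X]=\sum_{x\in X}w(x)$.

\begin{theorem}\label{t:lower}
Fix $d\ge2$ and $s\ge1$. Let $\F$ be a family in $\R^d$ with property $T(k)$, each member of which is a union of at most $s$ compact convex sets. Then for every $w:\F\to\R_{\ge0}$, some hyperplane meets members of total weight at least
\[
\left(1-\frac{(d-1)\ln k+\ln\ln k+O(1)}{k}\right)w[\F].
\]
\end{theorem}

\begin{theorem}\label{t:upper}
For every $d\ge 2$ and every large $k$, there is a family $\F$ of convex polytopes in $\R^d$ with property $T(k)$ such that each hyperplane misses at least
\[
\frac{(d-1)\ln k-(2d+1)\ln\ln k-O(1)}{k}\,|\F|
\]
of its members.
\end{theorem}

There is a dual formulation. A \emph{fractional cover} of $\F$ assigns nonnegative weights to finitely many hyperplanes, so that each member of $\F$ is met by weight at least $1$. Let $\tau^*(\F)$ be the least total weight of a fractional cover.

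\begin{corollary}\label{c:tau}
For $d\ge2$, the supremum of $\tau^*(\F)$ over all families of convex sets in $\R^d$ with property $T(k)$ is $1+(d-1+o(1))\frac{\ln k}{k}$.
\end{corollary}

Theorem \ref{t:lower} is related to a result about \emph{$s$-intervals}, that is, unions of at most $s$ closed intervals on a line. Extending an argument of Alon \cite{alon}, Aharoni, Kaiser and Zerbib \cite{akz} proved that the weighted fractional covering number of a family of $s$-intervals is at most $2s$ times its weighted matching number. They observe that whenever two members meet, an endpoint of one lies in the other. They then direct the intersection graph accordingly, and use a weighted Tur\'an theorem to find an endpoint lying in many members. Of the two methods in \cite{akz}, it is this one, rather than the topological one, that our proof resembles.

Two things are needed for the proof. First, hyperplane transversals must be given ``endpoints''. We show that any $d$ members determine a bounded list of hyperplanes, in such a way that a family with a transversal has one on the list of $d$ of its members. Second, we need a Tur\'an-type theorem for $k$-wise intersections with such witnesses. Direct averaging gives the coefficient $d$ in front of $\ln k$, which in the plane is Holmsen's coefficient $2$. A correction step lowers it to $d-1$.

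Some of the tools are borrowed. Choosing an extreme point as a witness is familiar from proofs of the fractional Helly theorem (see \cite[Chapter 8]{matousek}). The counting of witnesses in a random sample follows Clarkson and Shor \cite{cs}. The probabilistic part of our examples is in the spirit of the lower bound for $\e$-nets of Koml\'os, Pach and Woeginger \cite{kpw}; the main task there is to realize a random set system by convex sets. Our results do not determine $\alpha_d(k)$ for any fixed $k$, and in particular they do not improve the bounds $\frac13\le\alpha_2(3)\le\frac12$.

The examples are built in Section \ref{sec.examples}. The Tur\'an-type theorem is proved in Section \ref{sec.turan}, and in Section \ref{sec.pins} it is applied to hyperplanes.

\section{Examples showing sharpness}
\label{sec.examples}

This section is devoted to Theorem \ref{t:upper}. We work in the dual space. For $z,x\in\R^d$ put
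\[
\ell_x(z)=z_1x_1+\dots+z_{d-1}x_{d-1}+z_d-x_d,
\qquad
H_z=\{x\in\R^d\mid \ell_x(z)=0\}.
\]
The hyperplanes $H_z$ are precisely the non-vertical ones, where ``vertical'' refers to the last coordinate direction. For a set $V\subseteq\R^n$ write
\[
V\up=\{v+te_n\mid v\in V,\ t\ge0\},\qquad V\dn=\{v-te_n\mid v\in V,\ t\ge0\}.
\]
If $V$ is compact and convex, these sets are closed and convex.

The first step lets us prescribe hyperplanes that a convex set should miss and hyperplanes that it should meet.

\begin{assertion}\label{a:realize}
Let $V\subseteq\R^d$ be nonempty, compact and convex, and let $Z\subseteq\R^d$ be finite. Suppose that $Z\cap V\up=\emptyset$ or $Z\cap V\dn=\emptyset$. Then some convex polytope misses $H_z$ for all $z\in V$ and meets $H_z$ for all $z\in Z$.
\end{assertion}

\begin{proof}
Reflection in the hyperplane $x_d=0$ takes $H_z$ to $H_{-z}$, so we may assume that $Z\cap V\up=\emptyset$. For $p\in Z$, choose an affine function that is negative at $p$ and positive on $V\up$. Its coefficient of $z_d$ is nonnegative. Adding a small multiple of $z_d$ makes this coefficient positive, while the function stays negative at $p$ and positive on the compact set $V$. After rescaling, the function is $\ell_{x(p)}$ for some point $x(p)$.

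Let $y=(0,\dots,0,-R)$, with $R$ so large that $\ell_y>0$ on $V\cup Z$. Let $C$ be the convex hull of $y$ and the points $x(p)$, $p\in Z$. The expression $\ell_x(z)$ is affine in $x$. For $z\in V$ it is positive on all of $C$, and for $z\in Z$ it takes both signs on $C$.
\end{proof}

Next we construct many segments on which convex sets can be prescribed independently, although few convex sets suffice to cover the space around the segments.

\begin{lemma}\label{l:segments}
For all integers $n,M\ge1$ there is a union $\Sigma\subseteq\R^n$ of $M^{n-1}$ pairwise disjoint closed segments of positive length, with the following properties.
\begin{enumerate}
\item If $Y\subseteq\Sigma$ meets each of the segments in a closed subsegment, then $\conv(Y)\cap\Sigma=Y$.
\item Every compact set $K\subseteq\R^n\setminus\Sigma$ can be covered by at most $4nM$ compact convex sets disjoint from $\Sigma$.
\end{enumerate}
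If $n\ge2$, then moreover $\conv(Y)\up\cap\Sigma=Y$ in {\rm(1)}, and the sets $V$ in {\rm(2)} can be chosen so that each satisfies $V\up\cap\Sigma=\emptyset$ or $V\dn\cap\Sigma=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ take $\Sigma=[0,1]$; two intervals suffice in (2). Let $n\ge2$, and let $\Sigma'\subseteq\R^{n-1}$ be given by the induction hypothesis. For $j\in[M]$ define an affine function $g_j$ and a strip $S_j$ by
\[
g_j(z)=z_n-6jz_1+9j^2,\qquad
S_j=\{z\in\R^n\mid g_j(z)=0,\ |z_1-3j|\le1\}.
\]
If $z\in S_i$ and $i\ne j$, then
\[
g_j(z)=g_j(z)-g_i(z)=(z_1-3j)^2-(z_1-3i)^2\ge 3.
\]
So $g_j$ vanishes on $S_j$, is positive on the other strips, and increases in the direction $e_n$. Consequently, for any convex (possibly empty) sets $A_i\subseteq S_i$,
\begin{equation}\label{eq:face}
\conv(A_1\cup\dots\cup A_M)\up\cap S_j=A_j\qquad\text{for all } j\in[M].
\end{equation}

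Choose an affine isomorphism from $\R^{n-1}$ to the hyperplane $\{g_j=0\}$ that maps the bounded set $\Sigma'$ into $S_j$, and let $\Sigma_j$ be the image of $\Sigma'$. Then $\Sigma=\Sigma_1\cup\dots\cup\Sigma_M$ consists of $M^{n-1}$ disjoint segments.

Let $Y$ be as in (1). By \eqref{eq:face}, $\conv(Y)\up\cap S_j=\conv(Y\cap\Sigma_j)$. By the induction hypothesis, this set meets $\Sigma_j$ exactly in $Y\cap\Sigma_j$. Hence $\conv(Y)\up\cap\Sigma=Y$.

Now let $K$ be as in (2), and put $r=4(n-1)M$. By induction, $K\cap S_j$ is covered by compact convex sets $W_{j,1},\dots,W_{j,r}$ that avoid $\Sigma_j$. We allow empty sets here, and after intersecting with $S_j$ we may assume that all of them lie in $S_j$. Put
\[
W_i=\conv(W_{1,i}\cup\dots\cup W_{M,i})\qquad(i\in[r]).
\]
By \eqref{eq:face}, the closed set $W_i\up$ is disjoint from the compact set $\Sigma$. Hence $W_i$ has an open convex neighborhood $O_i$ with $O_i\up\cap\Sigma=\emptyset$. The sets $O_1,\dots,O_r$ cover the part of $K$ that lies in the strips.

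The complement of the strips is covered by the $2M$ open convex sets
\[
\{z\mid |z_1-3j|<2,\ g_j(z)>0\},\qquad \{z\mid |z_1-3j|<2,\ g_j(z)<0\},
\]
together with the $M+1$ components of $\{z\mid |z_1-3j|>1\text{ for all }j\}$, which are also open and convex. Each of these sets $O$ avoids all the strips, and satisfies $O\up=O$ or $O\dn=O$.

We have covered $K$ by at most $r+3M+1\le4nM$ open convex sets $O$, each with $O\up\cap\Sigma=\emptyset$ or $O\dn\cap\Sigma=\emptyset$. By compactness, $K$ is covered by finitely many closed balls, each contained in one of these sets. Replacing every $O$ by the convex hull of the balls contained in it gives the required compact sets.
\end{proof}

Fix $d\ge2$ and a large $k$, and set
\[
D=(d-1)\ln k-(2d+1)\ln\ln k,\qquad
m=\left\lceil\frac kD\right\rceil+1,\qquad
M=\left\lfloor\frac m{\ln k}\right\rfloor .
\]
Then $m=\Theta(k/\ln k)$ and $M=\Theta(k/\ln^2k)$. Let $\Sigma\subseteq\R^d$ be given by Lemma \ref{l:segments} with $n=d$, and let $\sigma_1,\dots,\sigma_L$ be its segments, where $L=M^{d-1}$.

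\begin{assertion}\label{a:labels}
If $k$ is large, there is a function $\xi:[m^2]\times[L]\to[m]$ with the following properties.
\begin{enumerate}
\item For all $j\in[L]$ and $i\in[m]$, at least $m-m^{2/3}$ elements $a\in[m^2]$ satisfy $\xi(a,j)=i$.
\item For every $A\subseteq[m^2]$ with $|A|\le k$, there are $j\in[L]$ and $i\in[m]$ such that $\xi(a,j)\ne i$ for all $a\in A$.
\end{enumerate}
\end{assertion}

\begin{proof}
Choose the values of $\xi$ independently and uniformly. The number counted in (1) is binomial with mean $m$. By Chernoff's bound, (1) fails with probability at most $Lm\exp(-m^{1/3}/2)=o(1)$, since $Lm\le m^d$.

As $m^2\ge k$, it is enough to verify (2) for sets of size exactly $k$. Fix such a set $A$ and an index $j$. Let $E_i$ be the event that $i$ occurs among the values $\xi(a,j)$, $a\in A$. It fails with probability
\[
q=\left(1-\frac1m\right)^k\ge e^{-k/(m-1)}\ge e^{-D}=\frac{(\ln k)^{2d+1}}{k^{d-1}}.
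\]
The distribution conditioned on the failure of $E_i$ is obtained by redrawing, uniformly from $[m]\setminus\{i\}$, those values that equal $i$. This cannot destroy any of $E_1,\dots,E_{i-1}$. So the failure of $E_i$ is nonnegatively correlated with $E_1\cap\dots\cap E_{i-1}$, which gives
\[
\Pr(E_1\cap\dots\cap E_i)\le(1-q)\Pr(E_1\cap\dots\cap E_{i-1}).
\]
Therefore all $m$ values occur with probability at most $e^{-qm}$. The indices $j$ are independent, so $A$ violates (2) with probability at most $e^{-qmL}$. Here
\[
qmL=\Omega\left(\frac{(\ln k)^{2d+1}}{k^{d-1}}\cdot\frac k{\ln k}\cdot\frac{k^{d-1}}{(\ln k)^{2d-2}}\right)=\Omega(k\ln^2k).
\]
There are at most $m^{2k}\le e^{2k\ln k}$ sets $A$, so (2) also fails with probability $o(1)$.
\end{proof}

\begin{example}\label{example}
Fix $\xi$ as in Assertion \ref{a:labels}. Divide each $\sigma_j$ into $m$ closed subsegments $\sigma_{j,1},\dots,\sigma_{j,m}$ of equal length. Let $z_{j,i}$ be the midpoint of $\sigma_{j,i}$, and let $Z$ be the set of all these midpoints. The family $\F$ has three kinds of members.

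\smallskip
\emph{The main sets.} For $a\in[m^2]$ put
\[
Y_a=\bigcup_{j\in[L]}\sigma_{j,\xi(a,j)},\qquad
Z_a=\{z_{j,i}\mid \xi(a,j)\ne i\}.
\]
By Lemma \ref{l:segments}(1), $Z_a$ is disjoint from the closed set $\conv(Y_a)\up$. Choose $\e>0$ so small that for every $a$, the closed $\e$-neighborhood $V_a$ of $\conv(Y_a)$ still satisfies $V_a\up\cap Z_a=\emptyset$. By Assertion \ref{a:realize}, there is a polytope $B_a$ that misses $H_z$ for $z\in V_a$ and meets $H_z$ for $z\in Z_a$.

\smallskip
\emph{The frame.} Take the $d$ vertical segments $\{b\}\times[-R,R]$, where $b$ runs over the points $0,e_1,\dots,e_{d-1}$ of $\R^{d-1}$. We choose $R$ so large that every $H_z$ with $z\in Z$ meets all these segments. No vertical hyperplane meets all of them, because the points $b$ affinely span $\R^{d-1}$. A hyperplane $H_z$ meets all of them if and only if $z$ lies in the compact set
\[
K_0=\{z\mid |z_d|\le R,\ |z_d+z_i|\le R\text{ for }1\le i<d\}.
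\]

\emph{The fillers.} Apply Lemma \ref{l:segments}(2) to $K=\{z\in K_0\mid\dist(z,\Sigma)\ge\e\}$. For each of the at most $4dM$ nonempty sets $V$ in the resulting cover, Assertion \ref{a:realize} gives a polytope that misses $H_z$ for $z\in V$ and meets $H_z$ for all $z\in Z$.

\smallskip
Let $\F$ consist of the $m^2$ main sets, together with $m$ copies of each frame segment and $m$ copies of each filler. Then
\begin{equation}\label{eq:size}
|\F|\le m(m+5dM).
\end{equation}
\end{example}

\begin{assertion}\label{a:Tk}
The family $\F$ has property $T(k)$.
\end{assertion}

\begin{proof}
Given at most $k$ members, let $A$ be the set of indices of the main sets among them. By Assertion \ref{a:labels}(2), some $z_{j,i}$ belongs to $Z_a$ for all $a\in A$. The hyperplane $H_{z_{j,i}}$ meets these main sets, and it meets all frame segments and all fillers.
\end{proof}

\begin{assertion}\label{a:miss}
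Every hyperplane misses at least $m-m^{2/3}$ members of $\F$.
\end{assertion}

\begin{proof}
A hyperplane that misses a frame segment or a filler misses $m$ members. Any other hyperplane is of the form $H_z$ with $z\in K_0\setminus K$. Then $z$ is within distance $\e$ of some $\sigma_{j,i}$, so $z\in V_a$ whenever $\xi(a,j)=i$. The corresponding sets $B_a$ are missed by $H_z$, and Assertion \ref{a:labels}(1) bounds their number from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Take the family of Example \ref{example}. It has property $T(k)$ by Assertion \ref{a:Tk}. By Assertion \ref{a:miss} and \eqref{eq:size}, the fraction of it missed by any hyperplane is at least
\[
\frac{1-m^{-1/3}}{m+5dM}\ge\frac1m\left(1-O\left(\frac1{\ln k}\right)\right).
\]
Since $\frac1m\ge\frac{D}{k+2D}$ and $D=O(\ln k)$, this is at least $\frac{D-O(1)}k$.
\end{proof}

\section{A Tur\'an-type theorem for pinned hypergraphs}
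\label{sec.turan}

In this section a hypergraph has finitely many edges, but its vertex set may be infinite. A set of edges is called \emph{centered} if some vertex lies in all of them. The following definition covers the property of endpoints that is used in \cite{alon,akz}.

\begin{definition}\label{d:pinned}
A hypergraph is \emph{$(r,c)$-pinned} if every set $\cS$ of at most $r$ edges can be assigned a set $P(\cS)$ of at most $c$ vertices, so that:
\begin{enumerate}
\item $P(\cS')\subseteq P(\cS)$ whenever $\cS'\subseteq\cS$, and
\item every nonempty centered set $\G$ of edges has a common vertex that lies in $P(\cS)$ for some $\cS\subseteq\G$ with $|\cS|\le r$.
\end{enumerate}
\end{definition}

For instance, a hypergraph of $s$-intervals is $(1,s)$-pinned. Assign to each edge the right endpoints of its components; the rightmost common point of a centered family is then such an endpoint.

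Let $H=(V,E)$ be $(r,c)$-pinned, and let $w:E\to\R_{\ge0}$ satisfy $w[E]>0$. Write
\[
\beta(H,w)=\max_{v\in V}\frac{w[\{e\in E\mid v\in e\}]}{w[E]}.
\]
Draw edges $e_1,\dots,e_n$ independently, with probabilities proportional to $w$, where $n\ge r$. A \emph{pin} of this sample is a pair $(I,v)$, where $I\subseteq[n]$, $|I|=r$ and $v\in P(\{e_i\mid i\in I\})$. We say that the pin lies in an edge if $v$ does. By Definition \ref{d:pinned},
\begin{equation}\label{eq:pin}
\text{every nonempty centered subset of $\{e_1,\dots,e_n\}$ has a common pin.}
\end{equation}
Let $X_t$ be the number of pins lying in all of $e_1,\dots,e_t$. Once the edges indexed by $I$ are fixed, each of the at most $c$ pins $(I,v)$ lies in each remaining edge independently, with probability at most $\beta(H,w)$. Hence, for $r\le t\le n$,
\begin{equation}\label{eq:expect}
\mathbb{E}X_t\le c\binom nr\beta(H,w)^{t-r}.
\end{equation}

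This already gives a bound that holds for every $k>r$.

\begin{lemma}\label{l:average}
Let $k>r$. If $H$ is $(r,c)$-pinned and every set of at most $k$ edges is centered, then
\[
\beta(H,w)\ge\left(c\binom kr\right)^{-1/(k-r)}.
\]
\end{lemma}

\begin{proof}
Take $n=t=k$. By \eqref{eq:pin} we always have $X_k\ge1$, and \eqref{eq:expect} gives the inequality.
\end{proof}

For $r=1$, $c=s$ and $k=2$, the lemma says that a pairwise intersecting family of $s$-intervals has a point carrying a $\frac1{2s}$ fraction of the weight. This is the bound $\tau^*\le2s$ that \cite{alon,akz} give for such families. For $r=2$, the expression is that of Theorem \ref{t:holmsen}, apart from the factor $c$. In general the lemma yields $1-\beta\le(r+o(1))\frac{\ln k}k$.

To improve the coefficient, we do not insist that the random edges eliminate all pins. A few pins may survive, and each of them is then eliminated by an edge chosen for that purpose. The added edges could create new pins. For this reason we take them from a larger sample, all of whose pins are counted in advance.

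\begin{theorem}\label{t:turan}
Fix $r\ge2$ and $c\ge1$, and put $C=r+1+\ln(4^{r+1}rc)$. Let $k$ be sufficiently large in terms of $r$ and $c$. If $H$ is $(r,c)$-pinned and every set of at most $k$ edges is centered, then for every $w:E\to\R_{\ge0}$ with $w[E]>0$,
\[
\beta(H,w)>1-\frac{(r-1)\ln k+\ln\ln k+C}{k}.
\]
\end{theorem}

\begin{proof}
Write $\delta=\frac1k((r-1)\ln k+\ln\ln k+C)$, and suppose that $\beta(H,w)\le1-\delta$. Since $k$ is large, $\delta\le\frac{r\ln k}k<1$. Put
\[
n=4k,\qquad b=\lfloor1/\delta\rfloor,\qquad a=k-b,
\]
and note that $a\ge r$. By \eqref{eq:expect},
\[
\mathbb{E}X_t\le c(4k)^re^{r-\delta t}\qquad(r\le t\le n).
\]
For $t=n$ we have $\delta n\ge4(r-1)\ln k$. As $r\ge2$ and $k$ is large,
\[
\mathbb{E}X_n\le c\,4^re^rk^{4-3r}\le\frac14.
\]
For $t=a$ we have $\delta a\ge\delta k-1$, and the choice of $C$ gives
\[
\mathbb{E}X_a\le c\,4^re^{r+1-C}\frac k{\ln k}=\frac k{4r\ln k}\le\frac1{4\delta}.
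\]
By Markov's inequality, with probability at least $\frac12$ both $X_n=0$ and $X_a\le1/\delta$ hold. Fix such a sample. Since $X_a$ is an integer, $X_a\le b$.

For each pin lying in all of $e_1,\dots,e_a$, choose an edge of the sample in which it does not lie. This is possible because $X_n=0$. Let $\G$ consist of $e_1,\dots,e_a$ and the chosen edges. Then $\G$ is a nonempty subset of the sample, and no pin lies in all its edges. By \eqref{eq:pin}, $\G$ is not centered. But $|\G|\le a+b=k$, contrary to the hypothesis.
\end{proof}

\section{Pinning hyperplane transversals}
\label{sec.pins}

With a family $\F$ of sets in $\R^d$ we associate a hypergraph $H(\F)$ whose vertices are the hyperplanes. Each member of $\F$ gives one edge, consisting of the hyperplanes that meet it. A set of edges is centered exactly when the corresponding members have a transversal.

The space of transversals can be complicated, but its extreme points are easy to describe.

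\begin{lemma}\label{l:far}
Let $\mathcal U$ be a finite collection of open convex sets in $\R^j$ whose union has a nonempty bounded complement $X$. Let $z$ be a point of $X$ of maximum norm. Then there is $\mathcal U'\subseteq\mathcal U$ with $|\mathcal U'|\le j$ such that $z$ is the unique point of $\bigcap_{U\in\mathcal U'}\overline U$ nearest to the origin. Here an empty intersection means $\R^j$.
\end{lemma}

\begin{proof}
Let $\mathcal U_0$ consist of those $U\in\mathcal U$ whose closure contains $z$. For each of them we have $z\notin U$, so there is a vector $n_U$ such that
\[
\langle n_U,y-z\rangle>0\qquad\text{for all }y\in U.
\]
We claim that $z$ is a nonnegative combination of the vectors $n_U$, $U\in\mathcal U_0$. Otherwise, by Farkas' lemma, some vector $u$ satisfies $\langle u,z\rangle>0$ and $\langle u,n_U\rangle\le0$ for all $U\in\mathcal U_0$. For small $t>0$, the point $z+tu$ then lies in no member of $\mathcal U_0$, and it also avoids the other members of $\mathcal U$, whose closures miss $z$. So it lies in $X$ and has larger norm than $z$, which is impossible.

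By Carath\'eodory's theorem for cones, $z$ is a nonnegative combination of the vectors $n_U$, $U\in\mathcal U'$, for some $\mathcal U'\subseteq\mathcal U_0$ with $|\mathcal U'|\le j$. The set $\bigcap_{U\in\mathcal U'}\overline U$ contains $z$, and each of its points $y$ satisfies $\langle z,y-z\rangle\ge0$. Hence $\|y\|^2\ge\|z\|^2+\|y-z\|^2$, and the lemma follows.
\end{proof}

\begin{theorem}\label{t:pinned}
If every member of $\F$ is a union of at most $s$ compact convex sets in $\R^d$, then $H(\F)$ is $(d,\,d4^ds^d)$-pinned.
\end{theorem}

\begin{proof}
Assume first that $s=1$. For $j\in[d]$, $z\in\R^j$ and $x\in\R^d$ put
\[
\ell^j_x(z)=z_1x_1+\dots+z_{j-1}x_{j-1}+z_j-x_j,\qquad
H^j_z=\{x\in\R^d\mid\ell^j_x(z)=0\}.
\]
Let $E_j$ be the span of the first $j$ coordinate vectors, with $E_0=\{0\}$. The hyperplanes $H^j_z$ are exactly those with a normal in $E_j\setminus E_{j-1}$. For a compact convex set $B$ define
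\[
U_j^{\pm}(B)=\{z\in\R^j\mid\pm\ell^j_x(z)>0\text{ for all }x\in B\}.
\]
These two sets are open and convex, and $H^j_z$ misses $B$ if and only if $z$ belongs to one of them.

Given a subfamily $\cS$ with at most $d$ members, define $P(\cS)$ as follows. Choose $j\in[d]$, and choose a possibly empty subcollection of $\{U_j^+(B),U_j^-(B)\mid B\in\cS\}$ whose closures have a common point. Let $z$ be the common point nearest to the origin, and put $H^j_z$ in $P(\cS)$. There are at most $d4^d$ choices, and condition (1) of Definition \ref{d:pinned} clearly holds.

To verify condition (2), let $\G$ be a nonempty subfamily with a transversal. Let $j$ be the least index for which $\G$ has a transversal with a normal in $E_j$. The set
\[
X=\{z\in\R^j\mid H^j_z\text{ is a transversal of }\G\}
\]
is nonempty, and is the complement of the union of the sets $U_j^\pm(B)$, $B\in\G$.

We check that $X$ is bounded. Write $z'=(z_1,\dots,z_{j-1})$. All hyperplanes $H^j_z$ with $z\in X$ meet one fixed bounded set, so $|z_j|=O(1+\|z'\|)$ on $X$. If $X$ were unbounded, we would therefore have $j\ge2$ and a sequence in $X$ with $\|z'\|\to\infty$. A subsequence of the corresponding hyperplanes would converge to a hyperplane with a normal in $E_{j-1}$. Since the members of $\G$ are compact, the limit would be a transversal of $\G$, contradicting the choice of $j$.

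Now Lemma \ref{l:far} applies to a point $z\in X$ of maximum norm. The at most $j$ sets that it provides come from a subfamily $\cS\subseteq\G$ with $|\cS|\le d$. Thus the transversal $H^j_z$ belongs to $P(\cS)$.

For general $s$, write each member as a union of at most $s$ nonempty compact convex pieces. For a subfamily $\cS$ with at most $d$ members, choose one piece from each member, form the list defined above for these pieces, and let $P(\cS)$ be the union of these lists over the at most $s^d$ choices. Condition (1) still holds. If $\G$ has a transversal, choose from each member of $\G$ a piece that this transversal meets. The case $s=1$, applied to the chosen pieces, gives condition (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
We may assume that $w[\F]>0$. By Theorem \ref{t:pinned}, $H(\F)$ is $(d,\,d4^ds^d)$-pinned. Property $T(k)$ says that every set of at most $k$ of its edges is centered. The result is now Theorem \ref{t:turan} with $r=d$.
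\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:upper}, and Theorem \ref{t:lower} with $s=1$ and unit weights, give
\[
-(2d+1)\ln\ln k-O(1)\le k\bigl(1-\alpha_d(k)\bigr)-(d-1)\ln k\le\ln\ln k+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tau}]
Hyperplanes meet a given finite family in only finitely many patterns. So linear programming duality gives
\[
\tau^*(\F)=\max_w\frac1{\beta(H(\F),w)},
\]
where $w$ ranges over the nonzero nonnegative weight functions on $\F$. The upper bound follows from Theorem \ref{t:lower}. For the lower bound, put unit weights on the family of Theorem \ref{t:upper}.
\end{proof}

\end{document}
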